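\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Universality in the quartic two matrix model without an outer parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Hermitian two matrix model with $W(y)=y^4/4$ and a regular even polynomial potential $V$. Mo found the limiting density and the sine and Airy limits of the correlation kernel of $M_1$ for any number of intervals in the support. We give a short proof of these results. The earlier proofs construct an outer parametrix on a Riemann surface of higher genus. We show instead that the normalized solution of the Riemann-Hilbert problem stays bounded, which is all that universality requires. If it did not, a rescaled limit would produce a non-zero polynomial of degree less than $g$ with a zero in each of the $g$ gaps of the support.
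\end{abstract}

\section{Introduction}
\subsection{The two matrix model and its correlation kernel}

Let $V$ be a non-constant even polynomial with positive leading coefficient, and let $W(y)=y^4/4$. The two matrix model is the probability measure
\[
Z_n^{-1}\exp\bigl(-n\tr(V(M_1)+W(M_2)-\tau M_1M_2)\bigr)\,\D M_1\D M_2
\]
on pairs of $n\times n$ Hermitian matrices, where $\tau$ is real and non-zero. Changing the sign of $M_2$, we may take $\tau>0$.

There are unique monic polynomials $p_k$, $q_k$ of degree $k$ such that
\[
\int_\R p_kQ_l\,\D x=h_k\delta_{kl},\qquad
Q_l(x)=e^{-nV(x)}\int_\R q_l(y)e^{-n(W(y)-\tau xy)}\,\D y,
\]
and the constants $h_k$ are non-zero \cite{EMc}. The correlation functions of the eigenvalues of $M_1$ are the determinants $\det(K_{11}^n(x_i,x_j))$, where
\[
K_{11}^n(x,x')=\sum_{k=0}^{n-1}h_k^{-1}p_k(x)Q_k(x'),
\]
see \cite{EM}. Our subject is the behavior of this kernel as $n\to\infty$.

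\subsection{Equilibrium measures and earlier results}

Put $U^\nu(z)=-\int\log|z-s|\,\D\nu(s)$ and $I(\nu,\nu')=\int U^\nu\D\nu'$. Duits and Kuijlaars \cite{DK} introduced the problem of minimizing
\[
\sum_{j=1}^3I(\nu_j,\nu_j)-\sum_{j=1}^2I(\nu_j,\nu_{j+1})
+\int\Bigl(V(x)-\tfrac34|\tau x|^{4/3}\Bigr)\D\nu_1(x).
\]
Here $\nu_1,\nu_2,\nu_3$ are positive measures of finite energy on $\R$, $i\R$, $\R$, with masses $1,\frac23,\frac13$, and $\D\nu_2\le\frac{\sqrt3}{2\pi}\tau^{4/3}|z|^{1/3}|\D z|$.

Let $\omega=e^{2\pi i/3}$. We label the roots of $y^3=\tau z$ by $y_k(z)=\omega^{k-2}(\tau z)^{1/3}$, $k=2,3,4$, in the first quadrant. In the other quadrants they are determined by $y_k(\bar z)=\overline{y_k(z)}$ and $y_k(-z)=-y_k(z)$. The following facts about the minimizer do not involve $n$.

\begin{theorem}[{\cite[Theorem 2.3, Proposition 2.4, Lemma 5.1]{DK}}]\label{thm:equ}
There is a unique minimizer $(\mu_1,\mu_2,\mu_3)$, and each $\mu_j$ is invariant under $z\mapsto-z$.
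\begin{enumerate}
\item The support of $\mu_1$ is $\Sigma_{12}=\bigcup_{k=1}^{g+1}[\lambda_{2k-1},\lambda_{2k}]$, with $\lambda_1<\dots<\lambda_{2g+2}$. On the $k$th interval the density $\rho_1$ of $\mu_1$ is $\sqrt{(\lambda_{2k}-x)(x-\lambda_{2k-1})}$ times a non-negative analytic function.
\item Let $V_*(x)=V(x)-\frac34|\tau x|^{4/3}-U^{\mu_2}(x)$. For some constant $l$,
\begin{equation}\label{eq:var}
2U^{\mu_1}+V_*\ge l\quad\text{on }\R,\qquad\text{with equality on }\Sigma_{12}.
\end{equation}
\item Let $F_j(z)=\int(z-s)^{-1}\D\mu_j(s)$ and
\begin{align*}
\xi_1&=V'-F_1,&\xi_2&=F_1-F_2+\tau y_2,\\
\xi_3&=F_2-F_3+\tau y_3,&\xi_4&=F_3+\tau y_4.
\end{align*}
There is $c>0$ with the following property. Put $\Sigma_{32}=i\R\setminus(-ic,ic)$ and $\Sigma_{34}=\R$. Take four copies of the plane, and join sheets $a$ and $b$ crosswise along $\Sigma_{ab}$ for $(a,b)=(1,2),(3,2),(3,4)$. Then the function $\xi$ that equals $\xi_j$ on sheet $j$ is meromorphic on the compactified surface, with poles only over $\infty$.
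\end{enumerate}
\end{theorem}

\begin{definition}
The potential $V$ is regular if the analytic factors in part 1 are positive on the closed intervals and the inequality (\ref{eq:var}) is strict off $\Sigma_{12}$.
\end{definition}

For regular $V$ with $g=0$, universality was proved in \cite{DK} by the Deift-Zhou steepest descent method. For $g>0$ that method needs a solution of a model Riemann-Hilbert problem, called the outer parametrix, with bounds uniform in $n$. Mo \cite{Mo} built it from theta functions and obtained the bounds from results of Fay \cite{Fay} on the theta divisor. Kuijlaars and Mo \cite{KMo} later found a construction for the $2\times2$ model problem that uses meromorphic differentials, the Riemann-Roch theorem and invariance of domain instead. It was applied to the two matrix model in \cite{DKM}.

\section{Statement of results}

We assume that $V$ is regular and let $g\ge0$ be arbitrary. The following two results are Theorems 2 and 3 of \cite{Mo}. The convenience assumption $n\equiv0\pmod3$ made there will not be needed.

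\begin{theorem}\label{thm:main1}
As $n\to\infty$, we have $\frac1nK_{11}^n(x,x)\to\rho_1(x)$ uniformly for $x\in\R$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $K_n(x,x')=e^{-nV_*(x)/2}K_{11}^n(x,x')e^{nV_*(x')/2}$. The following limits hold uniformly for $u,v$ in compact subsets of $\R$.
\begin{enumerate}
\item If $x^*$ is an interior point of $\Sigma_{12}$ and $d_n=n\rho_1(x^*)$, then
\[
\lim_{n\to\infty}\frac1{d_n}K_n\Bigl(x^*+\frac u{d_n},x^*+\frac v{d_n}\Bigr)=\frac{\sin\pi(u-v)}{\pi(u-v)}.
\]
\item If $\rho_1(x)\sim\frac{\varphi_j}\pi|x-\lambda_j|^{1/2}$ as $x\to\lambda_j$ in $\Sigma_{12}$, and $d_n=(n\varphi_j)^{2/3}$, then
\[
\lim_{n\to\infty}\frac1{d_n}K_n\Bigl(\lambda_j+\frac{(-1)^ju}{d_n},\lambda_j+\frac{(-1)^jv}{d_n}\Bigr)
=\frac{\Ai(u)\Ai'(v)-\Ai(v)\Ai'(u)}{u-v}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The conjugation in $K_n$ changes no correlation function. It is not displayed in \cite{Mo}, but it has to be understood there: by part 1, the bulk limit of $K_{11}^n$ itself has the extra factor $\exp\bigl(V_*'(x^*)(u-v)/(2\rho_1(x^*))\bigr)$. In \cite{DK} the limits are stated for determinants, where this factor cancels.
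\end{remark}

Near any point we factor the normalized Riemann-Hilbert solution as $S_n=R_nP_n$, with $P_n$ explicit and $R_n$ holomorphic. The kernel involves $R_n$ only through $R_n(x')^{-1}R_n(x)$, so it is enough to know that $R_n^{\pm1}$ is bounded. We prove this in Section \ref{se:bound} from Montel's theorem and the intermediate value theorem. There is no outer parametrix, and hence no matching condition or small norm problem. We use no theta functions, periods or divisors, and no lens contours. The price is that we get no asymptotic formula for $p_n$ itself.

Apart from classical analysis, the proof uses only Theorem \ref{thm:equ} and the finite $n$ formulas (\ref{eq:Y}) and (\ref{eq:CD}). In particular, it does not assume the steepest descent analysis of \cite{DK}.

Several ideas are borrowed. Section \ref{se:RHP} is a condensed form of the first transformations in \cite{DK}, see also \cite{BEH}. The $2\times2$ factorization and the Airy matrix in Section \ref{se:local} are standard \cite{DKMVZ}. The count of one zero per gap is an elementary counterpart of \cite[Proposition 6.4]{Fay}, as used in \cite{Mo}, and of the non-speciality lemma in \cite{KMo}. Vanishing lemmas usually serve to prove solvability \cite{Zhou}. Here one is combined with the rescaling argument familiar from a priori estimates for elliptic equations. In the opposite direction, Piorkowski \cite{Pi} keeps the outer parametrix and uses a priori bounds to avoid the local ones.

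\section{Riemann-Hilbert analysis}\label{se:RHP}

We orient $\R$ to the right and $i\R$ upward, with the $+$ side on the left. The pair $(a,b)$ is always one of $(1,2)$, $(3,2)$, $(3,4)$, and its \emph{axis} is the line containing the cut $\Sigma_{ab}$. The set of branch points is $\mathcal B=\{\lambda_1,\dots,\lambda_{2g+2},\pm ic\}$. By symmetry $0\notin\mathcal B$. We write $E_{jk}$ for the matrix units, $\sigma_3=\diag(1,-1)$, and
\[
\varepsilon=\sgn\re z,\qquad\delta=\sgn\im z,\qquad T=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The $4\times4$ matrix $T_{ab}$ has $T$ in rows and columns $(a,b)$, in this order, and agrees with $I$ elsewhere.

\subsection{The phase functions}

Let $\eta_j$ be the following primitives of $\xi_j$. For $j=1,2$ we integrate from $\lambda_{2g+2}$ on sheet $j$, without crossing $(-\infty,\lambda_{2g+2}]$. In the upper and lower half planes we fix the remaining constants by $\eta_3(\pm ic)=\eta_2(\pm ic)$ and $\eta_{4,\pm}(0)=\eta_{3,\mp}(0)$. Then $\eta_j(\bar z)=\overline{\eta_j(z)}$. Put
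\[
H=\diag(\eta_1,\dots,\eta_4),\qquad\psi_{ab}=\tfrac12(\eta_a-\eta_b).
\]
Comparing derivatives, we find on $\R$ that
\begin{equation}\label{eq:real}
2\re\psi_{12}=2U^{\mu_1}+V_*-l,\qquad\eta_1+\eta_2=2V-V_*+\text{const}.
\end{equation}
In particular, $\xi_1-\xi_2$ has integral zero over each bounded gap of $\Sigma_{12}$. Integration of $\xi_{a,\pm}=\xi_{b,\mp}$ and of $F_{1,+}-F_{1,-}=-2\pi i\rho_1$ now gives
\begin{equation}\label{eq:glue}
\begin{gathered}
\eta_{a,\pm}=\eta_{b,\mp}\quad\text{on }\Sigma_{ab},\\
\eta_{1,-}-\eta_{1,+}=\eta_{2,+}-\eta_{2,-}=2\pi i\alpha_k\quad\text{on }(\lambda_{2k},\lambda_{2k+1}).
\end{gathered}
\end{equation}
Here $0\le k\le g+1$, $\lambda_0=-\infty$, $\lambda_{2g+3}=\infty$ and $\alpha_k=\mu_1((\lambda_{2k},\infty))$. Thus $\alpha_0=1$ and $\alpha_{g+1}=0$. The $\eta_j$ have no other jumps.

Near infinity, $y=y_k(z)$ on sheet $k$ is a single coordinate for the sheets $2,3,4$. As $z\to+\infty$ we have $F_1-F_2\sim1/(3z)$, so the Laurent series of $\xi$ is $\tau y+1/(3z)+O(y^{-4})$. Hence
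\begin{equation}\label{eq:inf}
e^{\eta_1}=z^{-1}e^{V}G_1(z),\qquad e^{\eta_k}=y_ke^{3y_k^4/4}G(y_k),\quad k=2,3,4,
\end{equation}
where $G_1$ and $G$ are holomorphic and non-zero at infinity. By (\ref{eq:glue}), $G$ does not depend on $k$.

\begin{lemma}\label{le:sign}
Each $\psi=\psi_{ab}$ has the following properties.
\begin{enumerate}
\item $\re\psi=0$ on $\Sigma_{ab}$. Near an interior point of $\Sigma_{ab}$ we have $\re\psi<0$ on both sides of the cut.
\item $\re\psi>0$ on the rest of the axis.
\item Near an end point of $\Sigma_{ab}$ we have $\psi=\frac23\zeta^{3/2}$, up to an imaginary constant on each side of the axis. Here $\zeta$ is conformal, real on the axis, zero at the end point and negative on the cut.
\end{enumerate}
Moreover, $\re\psi_{32}\le0$ and $\re\psi_{34}\le0$ for all large $|z|$.
\end{lemma}

\begin{proof}
For $\psi_{12}$, use (\ref{eq:real}), regularity, and the identity $\psi_{12,\pm}'=\pm i\pi\rho_1$ on $\Sigma_{12}$ together with the Cauchy-Riemann equations.

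On $\R$ we have $\psi_{34,\pm}=\pm i\im\eta_{3,+}$, so for $\psi_{34}$ we need $\im\xi_{3,+}>0$. Since $F_2$ is real on $\R\setminus\{0\}$ and $\im F_{3,+}\le0$, we have $\im\xi_{3,+}(x)\ge\frac{\sqrt3}2\tau|\tau x|^{1/3}$. The left side is real analytic, so it cannot vanish at $0$ either.

For $\psi_{32}$ it suffices to consider the upper half plane. Let $\sqrt{z^2+c^2}$ be cut along $\Sigma_{32}$ and positive on $\R$. The function $h=(\xi_3-\xi_2)/\sqrt{z^2+c^2}$ has no jump on $\Sigma_{32}$ and has a removable singularity at $ic$. It tends to zero at infinity. On $\R$,
\[
\sqrt{x^2+c^2}\,\im h_+=\im\xi_{3,+}+\pi\rho_1>0.
\]
By the minimum principle $\im h>0$ in the whole half plane. Since $h(-\bar z)=-\overline{h(z)}$, we get $h=i|h|$ on the positive imaginary axis. Properties 1--3 follow on integrating $2\psi_{32}'=h\sqrt{z^2+c^2}$ from $ic$.

Finally, for $\vartheta=\arg z\in[0,\pi/2]$, formula (\ref{eq:inf}) gives
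\begin{align*}
\re(\eta_2-\eta_3)&=\tfrac{3\sqrt3}4|\tau z|^{4/3}\sin\tfrac{4\vartheta+\pi}3+O(1),\\
\re(\eta_4-\eta_3)&=\tfrac{3\sqrt3}4|\tau z|^{4/3}\sin\tfrac{4\vartheta}3+O(1),
\end{align*}
and the errors have bounded $\vartheta$-derivatives. Each sine is positive except for a simple zero on the corresponding cut, where the left side vanishes exactly. So both left sides are non-negative for large $|z|$. The other quadrants follow by reflection.
\end{proof}

\subsection{The Riemann-Hilbert problem and its normalization}

Let $n\ge3$, let $w_j(x)=e^{-nV(x)}\int_\R t^je^{-n(t^4/4-\tau xt)}\D t$, and put $\vec w=(w_0,w_1,w_2)$ and $n_j=\lceil(n-j)/3\rceil$. Integration by parts gives $w_{m+3}=\tau xw_m+\frac mnw_{m-1}$. Thus the functions $x^kw_j$ with $k<n_j$, $j=0,1,2$, have the same span as $Q_0,\dots,Q_{n-1}$.

By \cite{KMc} and \cite[Theorems 3.1 and 4.3]{DaK}, there is therefore a $4\times4$ matrix $Y$, holomorphic off $\R$ and with continuous boundary values, such that
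\begin{equation}\label{eq:Y}
\begin{gathered}
Y_+=Y_-\begin{pmatrix}1&\vec w\\0&I_3\end{pmatrix}\quad\text{on }\R,\\
Y(z)=\bigl(I+O(z^{-1})\bigr)\diag(z^n,z^{-n_0},z^{-n_1},z^{-n_2}),\quad z\to\infty,
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:CD}
K_{11}^n(x,x')=\frac{(0,\vec w(x'))\,Y_+(x')^{-1}Y_+(x)\,e_1}{2\pi i(x-x')}.
\end{equation}
Here $e_j$ are the standard column vectors. The signs of the weights play no role in these formulas. For $3\mid n$, (\ref{eq:CD}) is \cite[Proposition 1.1]{DK}.

For $p=\pm1,\pm i$ define the row vectors $r_p$, and the matrix $\Phi$ with rows numbered $2,3,4$, by
\[
r_p(z)=\int_0^{p\infty}(1,t,t^2)\,e^{-n(t^4/4-\tau zt)}\D t,\qquad
\Phi=\begin{pmatrix}r_1-r_{-1}\\r_{i\delta}-r_{-\varepsilon}\\r_{-i}-r_i\end{pmatrix}.
\]
We will see below that $\Phi$ is invertible. Its row 2 is $e^{nV}\vec w$. We obtain $\Phi_-$ from $\Phi_+$ by adding row 4 to row 3 on $\R$, and by adding row 2 to row 3 on $i\R$. So $\Psi=Y\diag(e^{-nV},\Phi^{-1})$ satisfies
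\begin{equation}\label{eq:Psi}
\Psi_+=\Psi_-J,\qquad J=I+E_{12}+E_{34}\text{ on }\R,\qquad J=I+E_{32}\text{ on }i\R.
\end{equation}

To describe $\Psi$ at infinity, let $(s_2,s_3,s_4)=(\varepsilon,-1,-\delta)$ and
\[
A=\diag\Bigl(1,\ \bigl(s_ky_k^{1-j}\bigr)_{j=0,1,2;\ k=2,3,4}\Bigr),\qquad L=I-\varepsilon E_{23}+\delta E_{43}.
\]
Then $A_+=A_-T_{34}$ on $\R$ and $A_+=A_-T_{32}$ on $i\R$. The determinant of $A$ is a non-zero constant, and the lower block of $A^{-1}$ has entries $\frac13s_ky_k^{j-1}$. Put $P_n^\infty=Ae^{-nH}Le^{nH}$.

\begin{lemma}\label{le:norm}
For each $n$ there is a constant invertible matrix $C_n$ such that $S_n=C_n\Psi e^{nH}$ satisfies
\[
R_n^\infty(z):=S_n(z)P_n^\infty(z)^{-1}\to I\qquad\text{as }z\to\infty.
\]
Moreover, $\det S_n=\det A$.
\end{lemma}

\begin{proof}
In this proof $n$ is fixed. Let $p=\pm1$ and $q=\pm i$, and let $y$, with $y^3=\tau z$, tend to infinity in the closed quadrant spanned by $p$ and $q$. Then
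\begin{equation}\label{eq:pearcey}
(r_p-r_q)_j=\sqrt{\tfrac{2\pi}{3n}}\;y^{j-1}e^{3ny^4/4}\bigl(1+O(y^{-4})\bigr),\qquad j=0,1,2.
\end{equation}
Indeed, integrate along the hyperbola $t^2=y^2+s$, $s\in\R$, in that quadrant. (It degenerates to two half axes when $y$ lies on an axis.) We have
\[
\frac{\D}{\D s}\Bigl(\frac{t^4}4-y^3t\Bigr)=\frac s2\Bigl(\frac yt+\frac t{t+y}\Bigr),
\]
and the last bracket has positive real part. So the exponential is largest at the saddle point $t=y$, and Laplace's method gives (\ref{eq:pearcey}) uniformly.

Multiplying $\Phi$ on the left by the lower block of $L$ produces the rows
\[
s_2(r_\varepsilon-r_{i\delta}),\qquad s_3(r_{-\varepsilon}-r_{i\delta}),\qquad s_4(r_{-\varepsilon}-r_{-i\delta}).
\]
Formula (\ref{eq:pearcey}) applies to them with $y=y_2,y_3,y_4$ respectively. Since $\sum y_k^4=0$, the entire function $\det\Phi$ has a non-zero limit at infinity, so it is a non-zero constant.

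We invert these asymptotics and use (\ref{eq:inf}) and (\ref{eq:Y}). This gives
\[
\Psi L^{-1}e^{nH}=\bigl(I+O(z^{-1})\bigr)\,\Delta\,
\diag\Bigl(1,\ \bigl(s_ky_k^{1-m_j}G(y_k)^n+O(z^{-1})\bigr)_{j,k}\Bigr),
\]
where $\Delta$ is a constant invertible diagonal matrix and $m_j=3n_j+j-n$. The numbers $m_j$ are a permutation of $0,1,2$, and $G(\infty)\ne0$. Expanding $G^n$, we see that the right side is $C_n^{-1}A+O(z^{-2/3})$, where $C_n^{-1}$ is a row permutation of an invertible triangular matrix. As $A^{-1}=O(z^{1/3})$, the limit follows.

Finally, $\det S_n$ has no jumps and is locally bounded. It equals $\det A$ by Liouville's theorem.
\end{proof}

\section{Construction of the local parametrices}\label{se:local}

From now on all implied constants, and the positive constants $C$ and $\gamma$, are independent of $n$.

\begin{lemma}\label{le:infty}
There is $r>0$ such that $(P_n^\infty)^{\pm1}=O(|z|^{1/3})$ for $|z|\ge r$. In this region the jump matrices of $R_n^\infty$ continue analytically to fixed sectors around the four half axes, where they are $I+O(e^{-\gamma n|z|})$.
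\end{lemma}

\begin{proof}
The off-diagonal entries of $e^{-nH}L^{\pm1}e^{nH}$ are $0$, $\pm e^{2n\psi_{32}}$ and $\pm e^{2n\psi_{34}}$. They are bounded by Lemma \ref{le:sign}, which gives the first claim.

The jump matrix of $R_n^\infty$ is $A_-e^{-nH_-}L_-JL_+^{-1}e^{nH_+}A_+^{-1}$, and
\[
L_-JL_+^{-1}=\begin{cases}T_{34}+E_{12}+\varepsilon(E_{13}+E_{23}-E_{24})&\text{on }\R,\\
T_{32}+\delta(E_{42}-E_{43})&\text{on }i\R.\end{cases}
\]
By (\ref{eq:glue}), the term $T_{ab}$ contributes $I$. Every other term $E_{jk}$ acquires the factor $e^{n(\eta_{k,+}-\eta_{j,-})}$. By (\ref{eq:inf}), these factors are $O(e^{-\gamma n|z|^{4/3}})$ in thin sectors around the respective axes.
\end{proof}

\begin{lemma}\label{le:local}
For each $z_0\in\C$ there are a closed disc $D$ centered at $z_0$, independent of $n$, and matrices $P_n$ such that $R_n=S_nP_n^{-1}$ is holomorphic on $D$. The modulus of $\det P_n$ is a positive constant independent of $n$. On $D$ we have $P_n=O(1)$ if $z_0\notin\mathcal B$, and $P_n=O(|z-z_0|^{-1/4})$ if $z_0\in\mathcal B$.
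\end{lemma}

\begin{proof}
Off the axes take $P_n=I$. By (\ref{eq:glue}) and (\ref{eq:Psi}), the jump matrix of $S_n$ consists of the blocks $(1,2)$ and $(3,4)$ on $\R$, and of the block $(3,2)$ on $i\R$. Each block has the form
\[
J_n=e^{-n\psi_-\sigma_3}\begin{pmatrix}1&1\\0&1\end{pmatrix}e^{n\psi_+\sigma_3},\qquad\psi=\psi_{ab}.
\]
For each block we give a $2\times2$ matrix with this jump in a small disc.

(a) If $z_0$ is an interior point of $\Sigma_{ab}$, then $\psi_-=-\psi_+$. We take
\[
\begin{pmatrix}1&0\\e^{2n\psi}&1\end{pmatrix}\text{ on the $+$ side},\qquad
T^{-1}\begin{pmatrix}1&0\\-e^{2n\psi}&1\end{pmatrix}\text{ on the $-$ side}.
\]
By Lemma \ref{le:sign}, $e^{2n\psi}$ is bounded, and it tends to $0$ off the cut.

(b) If $z_0\notin\Sigma_{ab}$, then $J_n$ continues analytically to the disc. Up to $O(e^{-\gamma n})$, it equals $e^{-2\pi in\alpha_k\sigma_3}$ for the block $(1,2)$ in the $k$th gap, and $I$ for the block $(3,2)$. We take $I$ on the $+$ side and $J_n^{-1}$ on the $-$ side.

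(c) Let $z_0$ be an end point of $\Sigma_{ab}$. Put
\[
\mathcal A=\begin{pmatrix}\Ai&\chi\\\Ai'&\chi'\end{pmatrix},\qquad
\chi(t)=\begin{cases}-\omega^2\Ai(\omega^2t),&\im t>0,\\\omega\Ai(\omega t),&\im t<0.\end{cases}
\]
The classical identities for the Airy function give $\chi_+-\chi_-=\Ai$ and $\det\mathcal A=i/(2\pi)$. Let $\nu=1$ if $\zeta$ increases along the oriented axis, and $\nu=-1$ otherwise. Then
\[
n^{\sigma_3/6}\mathcal A(n^{2/3}\zeta)\diag(1,\nu)\,e^{n\psi\sigma_3}
\]
has the jump $J_n$. By the Airy asymptotics, the two rows of $\mathcal A(t)e^{\frac23t^{3/2}\sigma_3}$ are $O((1+|t|)^{-1/4})$ and $O((1+|t|)^{1/4})$ for $|\arg t|\le\pi$. So our matrix is $O(|\zeta|^{-1/4})$.

Let $P_n$ be the $4\times4$ matrix formed from these blocks, completed by the identity. For $z_0=0$ we use the two blocks for $\R$, and in the left half disc we multiply on the right by
\[
e^{-nH}(I+E_{32})e^{nH}=I+e^{-2n\psi_{32}}E_{32}=I+O(e^{-\gamma n}).
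\]
This supplies the jump on $i\R$. It preserves the jump on $\R$, because $E_{32}$ commutes with $E_{12}+E_{34}$.

In all cases $R_n$ has no jumps and is bounded for fixed $n$. Hence it is holomorphic.
\end{proof}

\section{The boundedness of the solution}\label{se:bound}

The following lemma takes the place of the outer parametrix.

\begin{lemma}\label{le:van}
Let $|\kappa_1|=\dots=|\kappa_g|=1$. Let $f=(f_1,f_2,f_3,f_4)$ be holomorphic off $\R\cup\Sigma_{32}$, with continuous boundary values away from $\mathcal B$. Suppose that the only jumps of its components are
\begin{align*}
f_{a,+}&=-f_{b,-},&f_{b,+}&=f_{a,-}&&\text{on }\Sigma_{ab},\\
f_{1,+}&=\bar\kappa_kf_{1,-},&f_{2,+}&=\kappa_kf_{2,-}&&\text{on }(\lambda_{2k},\lambda_{2k+1}),\quad1\le k\le g.
\end{align*}
If $f=O(|z-p|^{-1/4})$ at each $p\in\mathcal B$ and $f=O(|z|^{-2/3})$ at infinity, then $f=0$.
\end{lemma}

\begin{proof}
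The antilinear involution $f^*(z)=\overline{f(\bar z)}\diag(1,-1,-1,1)$ preserves the hypotheses. Passing to $f+f^*$ and $i(f-f^*)$, we may assume that $f=f^*$.

Let $\varrho(z)=\prod_j(z-\lambda_j)^{1/2}\sim z^{g+1}$ be cut along $\Sigma_{12}$, and put
\[
u=-i\varrho\,f_1f_2,\qquad v=\delta\sqrt{z^2+c^2}\,f_3f_4.
\]
The product $f_af_b$ changes sign across $\Sigma_{ab}$, and $f_1f_2$ has no jump in the gaps. Hence $u$ and $v$ have no jump on $\R$, and $uv$ has no jump at all. The singularities of $u$ and $v$ at the $\lambda_j$, and those of $uv$ at $\pm ic$, have order at most $\frac12$ and are removable. Thus $u$ and $v$ are holomorphic near $\R$, and $uv$ is entire.

Since $f_1$ has no jump near infinity, it is $O(z^{-1})$ there. Therefore
\[
uv=O\bigl(|z|^{g+1}\cdot|z|\cdot|z|^{-1}\cdot|z|^{-2}\bigr)=O(|z|^{g-1}).
\]

Because $f=f^*$, the function $u$ is real on $\R$, and $f_{2,+}=f_{1,-}=\overline{f_{1,+}}$ on $\Sigma_{12}$. It follows that
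\[
u=(-1)^{g+1-k}|\varrho|\,|f_{1,+}|^2\qquad\text{on }(\lambda_{2k-1},\lambda_{2k}).
\]
These signs alternate, so $u$ has a zero in each of the $g$ disjoint intervals $[\lambda_{2k},\lambda_{2k+1}]$. An entire function that is $O(|z|^{g-1})$ and has $g$ zeros vanishes identically. So $uv=0$, and some $f_j$ vanishes on an open set. By analytic continuation through the jump relations, all four components vanish.
\end{proof}

\begin{proposition}\label{pro:bound}
On each disc of Lemma \ref{le:local}, $R_n$ and $R_n^{-1}$ are bounded uniformly in $n$. Moreover, $S_n(z)=O(|z|)$ for large $|z|$, uniformly in $n$.
\end{proposition}

\begin{proof}
Put
\[
m(z)=1+|z|+\sum_{p\in\mathcal B}|z-p|^{-1},\qquad N_n=\sup_{z\notin\R\cup i\R}\frac{\|S_n(z)\|}{m(z)}.
\]
Each $N_n$ is finite by Lemmas \ref{le:norm} and \ref{le:infty}. On the boundary of a disc $D$, both $m$ and $P_n^{-1}$ are bounded. The maximum principle gives
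\begin{equation}\label{eq:RD}
\|R_n\|\le CN_n\quad\text{on }D.
\end{equation}
Since $|\det R_n|$ is a positive constant independent of $n$, it suffices to show that $N_n$ is bounded.

We need an analogue of (\ref{eq:RD}) at infinity. By Lemma \ref{le:infty} we have $\|R_n^\infty(s)\|\le CN_n|s|^{4/3}$ for $|s|\ge r$. So $R_{n,+}^\infty-R_{n,-}^\infty=O(N_ne^{-\gamma|s|})$ on the four half axes, with a smaller $\gamma$. By Lemma \ref{le:norm} and Cauchy's formula, $R_n^\infty(z)-I$ is the sum of the Cauchy integral of this difference and that of $R_n^\infty$ over the clockwise circle $|s|=r$. If $z$ is close to a half axis, we first turn that ray away from $z$ within its sector, by analytic continuation. The bounds persist, and the contour is then at a distance of order $|z|$ from $z$. We obtain $R_n^\infty-I=O(N_n/|z|)$, and so
\begin{equation}\label{eq:Rinf}
\|S_n(z)-P_n^\infty(z)\|\le CN_n|z|^{-2/3},\qquad|z|\ge2r.
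\end{equation}

Suppose now that $N_n\to\infty$ along a subsequence. By Montel's theorem we may assume that $S_n/N_n\to M$ locally uniformly off the axes. We may also assume that $e^{2\pi in\alpha_k}\to\kappa_k$ for each $k$.

In a disc with center $z_0\notin\mathcal B$, the matrices $P_n$ converge off the axes to an invertible piecewise constant matrix $P$. By (\ref{eq:RD}) and Vitali's theorem, $MP^{-1}=\lim R_n/N_n$ is holomorphic inside the disc. So $M$ has the jumps of $P$. By (a) and (b), these are the jumps in Lemma \ref{le:van}. Also $M=O(|z-p|^{-1/4})$ at $p\in\mathcal B$ by (\ref{eq:RD}) and Lemma \ref{le:local}, and $M=O(|z|^{-2/3})$ at infinity by (\ref{eq:Rinf}). Lemma \ref{le:van}, applied to each row, gives $M=0$.

Consequently $R_n/N_n\to0$ off the axes in every disc, including those centered at branch points. By Vitali's theorem the convergence is uniform on the disc of half the radius. As $\|P_n\|\le Cm$, the ratio $\|S_n\|/(N_nm)$ tends to $0$ uniformly on bounded sets. By (\ref{eq:Rinf}) it is at most $C|z|^{-2/3}$ for $|z|\ge2r$. This is impossible, since its supremum is $1$ for every $n$.
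\end{proof}

\section{Asymptotics of the kernel}

We now prove Theorems \ref{thm:main1} and \ref{thm:main2}. Let $\psi=\psi_{12}$, and take all boundary values on $\R$ from above. By (\ref{eq:CD}), the definition of $S_n$ and (\ref{eq:real}),
\begin{equation}\label{eq:KS}
K_n(x,x')=e^{-n(\psi(x)+\psi(x'))}\,\frac{e_2^TS_n(x')^{-1}S_n(x)e_1}{2\pi i(x-x')}.
\end{equation}

Fix $z_0\in\R$, and let $x,x'$ lie in a small fixed interval around it. Proposition \ref{pro:bound} and Cauchy's estimate give $R_n(x')^{-1}R_n(x)=I+O(|x-x'|)$. With $X=e^{-n\psi}P_ne_1$ and $Z=e^{-n\psi}e_2^TP_n^{-1}$, we get
\[
K_n(x,x')=\frac{Z(x')X(x)}{2\pi i(x-x')}+O\bigl(\|Z(x')\|\,\|X(x)\|\bigr).
\]
The vectors $X$ and $Z$ involve only the block $(1,2)$, and the extra factor used for $z_0=0$ does not affect them. We write only their first two entries.

\emph{The bulk.} In case (a), $X=(e^{-n\psi},e^{n\psi})^T$ and $Z=(-e^{n\psi},e^{-n\psi})$. Here $\psi$ is imaginary and $\psi'=i\pi\rho_1$. Hence
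\[
K_n(x,x')=\frac{\sin\bigl(n\pi\int_{x'}^x\rho_1\bigr)}{\pi(x-x')}+O(1).
\]
This proves part 1 of Theorem \ref{thm:main2}. It also gives $K_n(x,x)=n\rho_1(x)+O(1)$.

\emph{The edges.} In case (c), with $z_0=\lambda_j$, we have $\nu=(-1)^j$. Put $t=n^{2/3}\zeta(x)$ and $t'=n^{2/3}\zeta(x')$. Then
\begin{align*}
X&=\bigl(n^{1/6}\Ai(t),\ n^{-1/6}\Ai'(t)\bigr)^T,\\
Z&=2\pi i\nu\bigl(n^{-1/6}\Ai'(t),\ -n^{1/6}\Ai(t)\bigr).
\end{align*}
Both vectors are $O(n^{1/6})$, so
\[
K_n(x,x')=\nu\,\frac{\Ai(t)\Ai'(t')-\Ai(t')\Ai'(t)}{x-x'}+O(n^{1/3}).
\]
On the support, $\pi\rho_1=|\psi'|=|\zeta'||\zeta|^{1/2}$. Thus $\zeta'(\lambda_j)=\nu\varphi_j^{2/3}$, and part 2 of Theorem \ref{thm:main2} follows. On the diagonal we use the classical estimate
\[
\Ai'(t)^2-t\Ai(t)^2=\pi^{-1}\sqrt{\max(-t,0)}+O(1),\qquad t\in\R.
\]
It gives $K_n(x,x)=n\rho_1(x)+O(n^{2/3})$ on the whole interval around $\lambda_j$.

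\emph{Outside the support.} In case (b), $X=(e^{-n\psi},0)^T$ and $Z=(0,e^{-n\psi})$ with $\re\psi>0$. So $K_n(x,x)=O(1)$ near $z_0$.

It remains to consider large $|x|$. The column $S_ne_1$ has no jumps for large $|z|$ and is $O(|z|)$, so its derivative is $O(1)$. By Cramer's rule $S_n^{-1}=O(|z|^3)$. Since $2\re\psi(x)\sim V(x)$, formula (\ref{eq:KS}) gives
\[
K_n(x,x)=O\bigl(|x|^3e^{-2n\re\psi(x)}\bigr)=O(1)
\]
outside a fixed bounded interval.

Finitely many of the intervals above cover the rest of $\R$. Therefore
\[
K_{11}^n(x,x)=K_n(x,x)=n\rho_1(x)+O(n^{2/3})
\]
uniformly on $\R$, which proves Theorem \ref{thm:main1}.\qed

\end{document}
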